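\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}

\begin{document}

\title{Weak simultaneous resolution and valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\Phi:Y\to X$ be a dominant, generically finite morphism of complete varieties, and let $K\subset L$ be the function fields of $X$ and $Y$. A \emph{weak simultaneous resolution} of $\Phi$ is a commutative diagram
\begin{equation}\label{eqI}
\begin{array}{ccc}
Y_1&\stackrel{\Phi_1}{\rightarrow}&X_1\\
\downarrow&&\downarrow\\
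Y&\stackrel{\Phi}{\rightarrow}&X
\end{array}
\end{equation}
with $\Phi_1$ finite, $Y_1$ nonsingular, $X_1$ normal, and proper birational vertical arrows.

Abhyankar showed that $X_1$ cannot always be made nonsingular as well \cite{Ab3}, and conjectured that weak simultaneous resolutions exist (page 144 \cite{Ab5}). Cutkosky disproved the conjecture by a morphism of nonsingular projective surfaces, over any algebraically closed field of characteristic other than 2 (Theorem 3.1 \cite{C2}). The local form of the conjecture, along one valuation of $L$, is true for surfaces \cite{Ab4} and in characteristic zero \cite{C1}. Cutkosky therefore presented his example as a failure of the passage from valuations to varieties.

The obstruction in that example can nevertheless be seen at a single valuation of $K$, two of whose extensions to $L$ impose incompatible conditions. Call a normal algebraic local ring $R$ of $K$ \emph{resolving} if \emph{every} local ring of $L$ lying over $R$ is regular and dominates a local ring of $Y$. A diagram (\ref{eqI}) amounts to a proper birational $X_1\to X$ all of whose local rings are resolving. So the following question remains.

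\vskip .15truein
\noindent{\bf Question 1.} If every valuation of $K$ dominates a resolving ring, does $\Phi$ have a weak simultaneous resolution?
\vskip .15truein

In Theorem \ref{ThmA} we show that the answer is no in every dimension $\ge 3$, even for morphisms of nonsingular projective varieties in characteristic zero. This is a counterexample to Abhyankar's conjecture which no valuation detects.

In Theorem \ref{ThmB} we show that the answer is yes for surfaces, in every characteristic, and that only valuations of rational rank two need be tested. This characterizes all counterexamples of dimension two. The theorem covers arbitrary morphisms of surfaces over a perfect field, and separable morphisms of arbitrary excellent surfaces. No tameness is assumed.

In Theorem \ref{ThmC} we deduce a numerical criterion. Two lattices in $\Q^2$ have \emph{distance} $N$ if a rational multiple of one is a sublattice of the other with quotient $\Z/N$. An extension $L/K$ of function fields of surfaces, in either of the two settings above, has a model $\Phi$ without a weak simultaneous resolution if and only if some valuation of rational rank two has two extensions whose value groups have distance at least 4. Example \ref{Ex} gives counterexamples of every degree $\ge4$ over every field, including characteristic 2. For surfaces over a perfect field, 4 is the least possible degree.

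We do not settle Question 1 in dimension $\ge3$ and positive characteristic. For inseparable morphisms of surfaces over an imperfect field we prove that the answer is yes, but we have to test discrete valuations of rank one also (Remark \ref{Rem}).

Apart from \cite{C2}, the earlier global results known to us mostly concern the strong problem, where $X_1$ is to be nonsingular, for special extensions. Tame cyclic extensions are treated in \cite{Ab3} and \cite{AG}, composita of quadratic extensions in \cite{AK}, triple covers in \cite{KT}, and double covers of excellent surfaces in \cite{Liu}. Corollary \ref{Cor} gives a criterion for the strong problem too.

We now outline the proofs. As in \cite{C2}, the morphism of Theorem \ref{ThmA} has two sheets over a special point. One is trivial and the other is cyclic of degree 11. Along a valuation, a third coordinate gives enough room to avoid the continued fraction obstruction of \cite{Ab3}. Globally, a cyclic cover of degree 11 of nonsingular threefolds preserves $\chi(\OO)$ modulo 5, and our example violates this congruence. The equivariant birational invariants of \cite{KPT} suggested looking for an obstruction of this kind.

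For surfaces, resolving rings can be patched in the manner of Zariski \cite{Z}. The difficulty lies with valuations of rational rank one, since local monomialization fails in positive characteristic \cite{C3}. We approximate such a valuation by a divisor. The sheets give polynomial maps between affine lines, and each line carries at most one singular point. This picture is familiar from \cite{M} and \cite{FJ}. The hypothesis in rational rank two restricts the positions of these singular points, and we deduce that the given valuation avoids all of them.

\section{Notations}\label{SecN}

Throughout, $X$ is an integral separated excellent scheme with function field $K$. It is a \emph{surface} if it has dimension two. Nonsingular means regular. Let $F$ be a finite extension of $K$. An \emph{algebraic local ring of $F$} is a local ring of an integral $X$-scheme of finite type with function field $F$. Valuations are assumed to have a center on $X$. We write $V_\nu$ and $\Gamma_\nu$ for the ring and the value group of $\nu$, and call $\nu$ \emph{divisorial} if $V_\nu$ is an algebraic local ring of dimension one.

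Let $R$ be a normal algebraic local ring of $K$. A local ring $S$ of $F$ \emph{lies over} $R$ if it is the localization of the integral closure of $R$ in $F$ at a maximal ideal. Then $R=S\cap K$ (Proposition 1 \cite{Ab1}). By Zariski's Main Theorem, a normal algebraic local ring $S$ dominating $R$ lies over $R$ if $\dim S=\dim R$ and $m_RS$ is $m_S$-primary.

If a valuation $\omega$ of a field containing $F$ has been fixed and dominates $R$, then $R_F$ denotes the local ring of $F$ over $R$ which $\omega$ dominates. We use the same notation over intermediate fields. A statement holds for \emph{large} $R$ if it holds whenever $\omega$ dominates $R$ and $R$ contains a suitable finite subset of $V_\omega\cap K$. Any finite subset of $V_\omega\cap F$ lies in $R_F$ for large $R$.

We use the following ramification theory (Section 12, Chapter VI \cite{ZS} and Section 2, Chapter V \cite{Bo}). Let $M/K$ be finite and normal, let $\omega$ be a valuation of $M$, and let $\Omega$ be an algebraic closure of its residue field, of characteristic exponent $p$. For large $R$, the ring $R_M$ has the same decomposition and inertia groups as $\omega$. Two places of $M$ with values in an algebraically closed field which agree on $K$ differ by a $K$-automorphism of $M$. Finally,
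\begin{equation}\label{eqchar}
\sigma\mapsto\bigl(\omega(a)\mapsto \sigma(a)/a \bmod m_{V_\omega}\bigr)
\end{equation}
maps the inertia group of $\omega$ onto $\mathrm{Hom}(\Gamma_\omega/\Gamma_{\omega|K},\Omega^*)$, and its kernel is a $p$-group.

Now let $X$ be a surface. Resolutions of singularities exist \cite{L2}, and the following facts are proved in \cite{Ab2}. Valuations have rational rank at most two. Let $\omega$ be a valuation of $F$ dominating a two dimensional regular algebraic local ring $S$ of $F$. The two dimensional regular local rings of $F$ which dominate $S$ and are dominated by $\omega$ are the terms of the \emph{quadratic sequence} of $S$ along $\omega$. If $\omega$ is divisorial, the sequence is finite and $\omega$ is the order valuation of its last term. Otherwise it is infinite with union $V_\omega$. In that case, by embedded resolution of curves, any finitely many nonzero elements of $V_\omega$ are units times monomials in regular parameters of every sufficiently late term.

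\section{A counterexample which is resolved along every valuation}

\begin{Theorem}\label{ThmA}
Let $k$ be an algebraically closed field of characteristic zero, and let $n\ge3$. There is a generically finite morphism $\Phi:Y\to X$ of nonsingular projective $k$-varieties of dimension $n$ such that
\begin{enumerate}
\item every $k$-valuation of $k(X)$ dominates a resolving ring, which can be taken to be regular;
\item $\Phi$ has no weak simultaneous resolution, projective or not.
\end{enumerate}
\end{Theorem}

The first of the following lemmas will give (1), and the second will give (2).

\begin{Lemma}\label{LemLattice}
Let $\Lambda\cong\Z^3$, let $u\in\Lambda$, and let $\ell$ be a prime. Let $\nu$ be a homomorphism from $\Lambda$ to a totally ordered abelian group. Let $C\subset\Lambda$ be a finite set spanning $\Lambda\otimes\Q$, and suppose that there is a positive integer $N$ with $0<\nu(c)\le N\nu(c')$ for all $c,c'\in C$. Then $\Lambda$ has a basis $m_1,m_2,m_3$ such that
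$$
\nu(m_i)\ge0\text{ for all }i,\qquad C\subset \mathbf Nm_1+\mathbf Nm_2+\mathbf Nm_3,\qquad u\in\Z m_1+\ell\Lambda.
$$
\end{Lemma}

\begin{proof}
Call a basis admissible if it satisfies the first two conditions. Dividing $\nu(\Lambda)$ by its largest proper convex subgroup gives a homomorphism $\lambda:\Lambda\to\mathbf R$, positive on $C$, such that $\lambda(m)>0$ implies $\nu(m)>0$.

Suppose first that $\lambda(\Lambda)$ is cyclic, with positive generator $\lambda(m_1)$. Choose a basis $m_2,m_3$ of $\ker\lambda$ with $\nu(m_2),\nu(m_3)\ge0$ and $u=c_1m_1+c_2m_2$ for some integers $c_1,c_2$. The basis $m_1-am_2-bm_3,m_2,m_3$ is admissible for all large $a,b$. If $\ell\mid c_1$ then $u\in\Z m_2+\ell\Lambda$, and we reorder the basis. Otherwise a suitable choice of $a,b$ modulo $\ell$ gives the third condition.

Now suppose that $\lambda(\Lambda)$ is not cyclic. Subdivide the cone dual to $C$ into regular cones. The associated toric morphism is proper, so the monomial valuation defined by $\nu$ has a center in one of the charts. This gives an admissible basis. Two of its members, say $m_1,m_2$, have positive $\lambda$-values with irrational ratio. Run the Euclidean algorithm on them, repeatedly replacing the one of larger value by the difference. The basis stays admissible, both values tend to zero, and all coefficients expressing the old $m_1,m_2$ in the new ones tend to infinity. If $\lambda(m_3)=0$, each element of $C$ involves $m_1$ or $m_2$, so after enough steps we can replace $m_3$ by $m_3+m_1$ and keep admissibility. We may therefore assume that all $\lambda(m_i)>0$.

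Write $u=\sum c_im_i$. We are done if at most one $c_i$ is prime to $\ell$. Otherwise, since at most one pair of the $\lambda(m_i)$ has rational ratio, we can reindex so that $\ell\nmid c_1$ and $\lambda(m_2)/\lambda(m_3)$ is irrational. Run the algorithm on $m_2,m_3$ until $\ell\lambda(m_2+m_3)<\lambda(m_1)$. This does not change $c_1$. Then replace $m_1$ by $m_1-am_2-bm_3$, with $0\le a,b<\ell$ chosen to give the third condition.
\end{proof}

\begin{Lemma}\label{LemChi}
Let $W$ be a nonsingular complete threefold over $k$, and let $g\in k(W)$ be a function which is not an 11th power, with divisor $\sum a_EE$. Suppose that the prime divisors $E$ with $11\nmid a_E$ are pairwise disjoint. Then the normalization $Z$ of $W$ in $k(W)(\sqrt[11]g)$ satisfies $\chi(\OO_Z)\equiv\chi(\OO_W)\pmod 5$.
\end{Lemma}

\begin{proof}
The direct image of $\OO_Z$ is $\bigoplus_{j=0}^{10}\OO_W(A_j)$, where $A_j=\sum\lfloor ja_E/11\rfloor E$. The divisor $A_j$ is $\Q$-linearly equivalent to $-\sum\{ja_E/11\}E$, where the braces denote fractional parts. By disjointness, the Riemann--Roch formula for $A_j$ has no mixed terms. Summing over $j$ gives
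$$
\chi(\OO_Z)=11\chi(\OO_W)-\sum_{11\nmid a_E}\ \sum_{j=0}^{10}\left(\frac{j^3}{11^3}\frac{E^3}{6}+\frac{j^2}{11^2}\frac{E^2K_W}{4}+\frac{j}{11}\frac{E(K_W^2+c_2(W))}{12}\right).
$$
The sums of $j$, $j^2$, $j^3$ are $55$, $385$, $3025$, and all are divisible by 5.
\end{proof}

We now construct $\Phi$ for $n=3$. Let
$$
f=x^6+y^{33}+z^{22}+h(x,y,z),
$$
where $h$ is a general form of degree 34. By Bertini's theorem, the surface $f=0$ in $\PP^3$ is singular only at the origin $o$. Let $f'$ be a general polynomial of degree 34, and let $X$ be the blowup of $\PP^3$ along the nonsingular curve $f=f'=0$. Then $g=f/f'$ is a morphism $X\to\PP^1$ with connected fibers. Its fiber $D$ over $0$ is irreducible and is singular only at $o$.

Define $\rho:\PP^1\to\PP^1$ by $\rho(t)=ct^{11}(t-1)$, with $c\in k$ general, so that $g$ is smooth over the branch points of $\rho$ other than $0$. The fiber product $Y_0$ of $g$ and $\rho$ is connected, Cohen--Macaulay, and nonsingular away from $y_0=(o,0)$. Thus it is a normal variety. Let $L$ be its function field.

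\'Etale locally over $0$, the map $\rho$ is the disjoint union of an isomorphism and the extraction of an 11th root of a local parameter. Normalization commutes with \'etale base change. Hence, for a normal algebraic local ring $R$ of $K=k(X)$ with $g\in m_R$,
\begin{equation}\label{eqsheets}
\begin{gathered}
\text{the integral closure of $R$ in $L$ is regular if and only if}\\
\text{$R$ and its integral closure in $K(\sqrt[11]g)$ are both regular.}
\end{gathered}
\end{equation}
Here $g$ may be multiplied by a unit of $R$.

Take the weighted blowup of $o\in X$ with weights $(11,2,3)$. Its only singularities are the three vertices of the exceptional divisor $E=\PP(11,2,3)$. The terms $x^6,y^{33},z^{22}$ have weight 66, and those of $h$ have weight at least 68. So $D$ pulls back to $\tilde D+66E$, where $\tilde D$ is nonsingular and misses the vertices. At the vertices, $g$ is a unit times $x^6$, $y^{33}$ and $z^{22}$ respectively. Resolve the last two vertices, and call the result $X'$. It is the blowup of an ideal sheaf $\mathcal J$ cosupported at $o$. Its one singular point $P$ is the origin of the chart $\spec(k[x_1,x_2,x_3]^{\mu_{11}})$, where $\mu_{11}$ acts with weights $(1,-2,-3)$ and
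$$
x=x_1^{11},\qquad y=x_1^2x_2,\qquad z=x_1^3x_3.
$$

At every point of $X'$ over $D$ other than $P$, the function $g$ is the product of an 11th power with a unit or with a local equation of $\tilde D$. At $P$ it is a unit times $x^6$, and $K(\sqrt[11]{x^6})=k(x_1,x_2,x_3)$. So the normalization of $X'$ in $K(\sqrt[11]g)$ is nonsingular over all of $D$.

Let $Y\to Y_0$ be the normalized blowup of the ideal sheaf which equals $\mathcal J\OO_{Y_0}$ at $y_0$ and is trivial elsewhere. Over a neighborhood of $y_0$, the variety $Y$ agrees \'etale locally with the normalization just considered. Hence $Y$ is nonsingular and projective. Let $\Phi:Y\to X$ be the projection.

\begin{proof}[Proof of Theorem \ref{ThmA}]
We treat $n=3$ first.

Proof of (1). The normalization of $X'$ in $L$ dominates $Y$. By (\ref{eqsheets}), every local ring of $X'$ other than $\OO_{X',P}$ is regular and resolving. So let $\nu$ have center $P$, and extend it to $k(x_1,x_2,x_3)$. Reindex so that $\nu(x_1)$ is the least of the $\nu(x_i)$. If $\nu(x_i)>10\nu(x_1)$, replace $x_i$ by $x_i+x_1^a$, where $1\le a\le10$ and $x_1^a$ has the same $\mu_{11}$-weight as $x_i$. After this equivariant change of coordinates, $0<\nu(x_1)\le\nu(x_i)\le10\nu(x_1)$ for all $i$.

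Apply Lemma \ref{LemLattice} to the lattice $\Lambda$ of invariant Laurent monomials, with $\ell=11$, $u=x_1^{11}$ and $C=\{x_1^{11},x_2^{11},x_3^{11}\}$. We obtain a polynomial ring $k[m_1,m_2,m_3]\subset V_\nu$ with quotient field $K$. It is normal and contains $C$, so it contains $k[x_1,x_2,x_3]^{\mu_{11}}$. Moreover $k(x_1,x_2,x_3)=K(\sqrt[11]u)=K(\sqrt[11]{m_1})$, and the integral closure of $k[m_1,m_2,m_3]$ in this field is the polynomial ring $k[\sqrt[11]{m_1},m_2,m_3]$. By (\ref{eqsheets}), the local ring of $k[m_1,m_2,m_3]$ at the center of $\nu$ is resolving.

Proof of (2). Suppose that a diagram (\ref{eqI}) exists. By (\ref{eqsheets}), $X_1$ is nonsingular over $D$. Let $X_2\to X_1$ be a resolution which is an isomorphism over the nonsingular locus \cite{H}. Put $g'=g/(1-ag)$, with $a\in k$ general, so that the polar divisors of $g'$ on $X$ and on $X_2$ are nonsingular fibers. Let $Z$ and $Z_2$ be the normalizations of $X$ and $X_2$ in $K(\sqrt[11]{g'})$. Then $Z_2$ is nonsingular: this follows from (\ref{eqsheets}) over $g'=0$ and from the choice of $a$ over $g'=\infty$, and elsewhere $Z_2\to X_2$ is \'etale.

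The fixed locus of $\mu_{11}$ on $Z_2$ is nonsingular. Therefore the branch divisors of $Z_2\to X_2$ are pairwise disjoint. The same is clearly true of $Z\to X$. Lemma \ref{LemChi} gives
\begin{equation}\label{eqchi}
\chi(\OO_{Z_2})\equiv\chi(\OO_{X_2})=\chi(\OO_X)\equiv\chi(\OO_Z)\pmod 5.
\end{equation}

The variety $Z$ has one singular point, which is formally the hypersurface singularity $t^{11}=f$, and $\pi:Z_2\to Z$ is a resolution. As the singularity is isolated and Cohen--Macaulay of dimension three, $R^1\pi_*\OO_{Z_2}=0$. So $\chi(\OO_{Z_2})-\chi(\OO_Z)$ is the geometric genus $p_g=\dim R^2\pi_*\OO_{Z_2}$. For an isolated hypersurface singularity which is nondegenerate for its Newton diagram, $p_g$ is the number of lattice points with positive coordinates on or below the diagram \cite{MT}. The principal part here is $x^6+y^{33}+z^{22}-t^{11}$, which is nondegenerate. Thus
$$
p_g=\#\{(i_1,i_2,i_3,i_4)\in\Z_{>0}^4\mid 11i_1+2i_2+3i_3+6i_4\le66\}.
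$$
The values $i_1=1,\dots,5$ contribute $576$, $273$, $100$, $21$, $1$. So $p_g=971\equiv1\pmod5$, contradicting (\ref{eqchi}).

For $n>3$, take the product of $\Phi$ with the identity of $\PP^{n-3}$. If $R$ is regular and resolving for $\Phi$, the local rings of $\PP^{n-3}_R$ are regular and resolving for the product, so (1) holds. A weak simultaneous resolution of the product would restrict to one of $\Phi$ over a general point of $\PP^{n-3}$, so (2) holds.
\end{proof}

\section{Valuations of rational rank one on surfaces}\label{SecOne}

From now on $X$ is a surface and $\Phi:Y\to X$ is proper. We allow $Y$ to be a finite disjoint union of nonsingular surfaces, each dominant and generically finite over $X$. Then $L$ denotes the product of their function fields. We will refer to the condition
\begin{equation}\tag{$*$}
\text{$L$ is separable over $K$, or $X$ is of finite type over a perfect field.}
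\end{equation}

\begin{Theorem}\label{ThmOne}
Let $\nu$ be a nondivisorial valuation of $K$ of rational rank one. Then $\nu$ dominates a resolving ring in each of the following cases.
\begin{enumerate}
\item $\nu$ is not discrete, and every valuation of $K$ of rational rank two dominates a resolving ring.
\item $\nu$ is discrete and $(*)$ holds.
\end{enumerate}
\end{Theorem}

Fix a finite normal extension $M$ of $K$ in which all factors of $L$ embed. Number all the $K$-embeddings of these factors in $M$, and let $F_1,\dots,F_r$ be their images. Each $F_i$ is thereby identified with the function field of a component of $Y$. Put $F_0=K$. If a valuation $\omega$ of $M$ dominates $R$, then $R$ is resolving exactly when $R_{F_1},\dots,R_{F_r}$ are regular and dominate local rings of $Y$.

Say that a two dimensional regular algebraic local ring is \emph{adapted to $x$} if $x$ is a unit times a positive power of a regular parameter.

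\begin{Lemma}\label{LemAdapted}
Let $\omega$ be nondivisorial of rational rank one, and let $x\neq0$ have positive value. Infinitely many terms of any quadratic sequence along $\omega$ are adapted to $x$. If $\omega$ is not discrete, infinitely many are not.
\end{Lemma}

\begin{proof}
In a late term, $x$ is a unit times a monomial in regular parameters $s,t$. The following transforms perform the Euclidean algorithm on $\omega(s),\omega(t)$, until these values become equal. The next term is then adapted.

If two consecutive terms $S\subset S'$ are adapted, the regular parameter $s$ of $S$ which divides $x$ generates $m_SS'$ and is a regular parameter of $S'$. If all late terms are adapted, $s$ therefore generates $m_{V_\omega}$, and $\omega$ is discrete.
\end{proof}

\begin{Lemma}\label{LemDisc}
Let $S$ be adapted to $x$, and let $\mu$ be a divisorial valuation dominating $S$, with value group $\Z$ and uniformizer $\xi$. Let $A$ be the last term of the quadratic sequence of $S$ along $\mu$. Put $b=\mu(x)$ and $B=S[1/x]\cap V_\mu$.
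\begin{enumerate}
\item $B$ is a normal finitely generated $S$-algebra, and the center of $\mu$ is the only minimal prime of $xB$.
\item The residue field of $\mu$ is $\kappa(z)$, where $\kappa=A/m_A$ and $\kappa[z]$ is the normalization of the image of $B$. Distinct values $z=\beta$ in $\overline\kappa$ give distinct homomorphisms $B\to\overline\kappa$.
\end{enumerate}
Let $B(\beta)$ be the localization of $B$ at the kernel of this homomorphism. With a bar denoting residues in $\kappa(z)$, put
$$
\theta(\beta)=\frac1b\ord_\beta\bigl(\overline{x/\xi^b}\bigr)\in\Q/\Z,
$$
where the order is computed in $\overline\kappa(z)$. This does not depend on $\xi$.
\begin{enumerate}
\item[(3)] If $A$ is adapted to $x$ then $\theta=0$. Otherwise $\theta(\beta)\ne0$ for exactly one $\beta$.
\item[(4)] The rings $B(\beta)$ with $\theta(\beta)=0$ are the first quadratic transforms of $A$ which are adapted to $x$. In particular they are regular.
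\end{enumerate}
\end{Lemma}

\begin{proof}
Let $W\to\spec(S)$ be obtained by blowing up the successive centers of $\mu$, ending with $A$, and let $E\cong\PP^1_\kappa$ be the last exceptional curve. The divisor of $x$ on $W$ has simple normal crossings, and its dual graph is a tree. In $A$ we have $x=\text{unit}\cdot s^at^{a'}$ for regular parameters $s,t$, with $a>0$ and $a'\ge0$. Then $b=a+a'$, and $\overline{x/s^b}$ is a constant times $(\overline{t/s})^{a'}$. If $a'=0$, the curve $E$ meets the other components in one $\kappa$-rational point. If $a'>0$, it meets them in two $\kappa$-rational points, and these are the only points where the order of $\overline{x/s^b}$ is not divisible by $b$.

In the union of the components other than $E$, let $Z$ be the connected component containing the strict transform of $x=0$. Choose the coordinate $z$ on $E$ so that the point $Z\cap E$ is $\infty$. This gives (3).

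By negative definiteness and connectedness, there is an effective divisor $H$ with support $Z$ which has degree zero on each exceptional curve in $Z$. It has positive degree on $E$ and degree zero on the remaining exceptional curves. Since $H^1(W,\OO_W)=0$, a line bundle of nonnegative degree on all exceptional curves is generated by global sections (Theorem 12.1 \cite{L1}). The Stein factorization $W\to W'$ of the morphism defined by $H$ thus contracts exactly the exceptional curves other than $E$. The complement in $W'$ of the image of $Z$ is normal, affine and of finite type over $S$. Its points of codimension one are those of $\spec(S[1/x])$ and the center of $\mu$. So it is $\spec(B)$, which proves (1).

The map $E-\{\infty\}\to\spec(B)$ is finite and injective, and $W\to W'$ is an isomorphism at each point of $E$ lying on no other component. This leaves out at most one point of $E-\{\infty\}$, which is $\kappa$-rational. Statements (2) and (4) follow.
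\end{proof}

For $\beta\in\overline\kappa$, composing the residue map of $\mu$ with evaluation at $\beta$ gives a place $\pi_\beta$. Its valuation $w_\beta$ has rational rank two and dominates $B(\beta)$.

The construction is compatible with finite extensions. Let $S'$ be adapted to $x$ in a finite extension field, let $S'$ dominate $S$, and let $\mu'$ be an extension of $\mu$ dominating $S'$. Then $B\subset B'$, so $\kappa[z]\subset\kappa'[z']$, and $z=\psi(z')$ for a nonconstant polynomial $\psi$. By Zariski's Main Theorem,
\begin{equation}\label{eqover}
B'(\beta)\text{ lies over }B(\psi(\beta))\text{ for all }\beta.
\end{equation}

\begin{proof}[Proof of (1) of Theorem \ref{ThmOne}]
Assume that $\nu$ dominates no resolving ring. Let $\omega$ extend $\nu$ to $M$, with decomposition group $\mathcal D$ and inertia group $\mathcal I$. Let $p$ be the characteristic exponent of its residue field. Write $a\sim a'$ if $a/a'$ is an integral power of $p$.

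\emph{Step 1: choice of a divisor.} Choose a regular algebraic local ring $S_0$ of $K$, so large that $T=(S_0)_M$ has decomposition group $\mathcal D$ and inertia group $\mathcal I$. Let $x$ be a regular parameter of $S_0$. For $1\le i\le r$, choose a local ring $S_i$ of $F_i$ which is adapted to $x$, is dominated by $\omega$, and dominates both $S_0$ and a local ring of $Y$.

The finite group $\Gamma_\omega/\Gamma_\nu$ is cyclic, since $\Gamma_\omega\subset\Q$. Let $t\in M$ have positive value generating it. Choose a local ring $S$ of $M$, adapted to $x$ and dominated by $\omega$, which dominates all the $S_i$. Take it so large that $t\in S$ divides a power of $x$, and $\sigma(t)/t\in S$ for all $\sigma\in\mathcal I$.

By Lemma \ref{LemAdapted}, the quadratic sequence of $S_1$ along $\omega$ has consecutive terms $A\subset A'$ such that $A$ is not adapted to $x$, $A'$ is adapted to $x$, and $A_M$ dominates $S$. Let $\mu_1$ be the order valuation of $A$. Take the valuation of rank two which is composite with $\mu_1$ and dominates $A'$, and extend it to a valuation $w$ of $M$ dominating $A'_M$. Then $w$ is composite with an extension $\mu$ of $\mu_1$. The center of $\mu$ on $A_M$ lies over $m_A$, so $\mu$ dominates $A_M$ and hence $S$.

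Apply Lemma \ref{LemDisc} to $(S,\mu)$, and for $0\le i\le r$ to $(S_i,\mu_i)$, where $\mu_i$ is the normalized restriction of $\mu$ to $F_i$. We write $B,\kappa,z$ and $B_i,z_i,b_i,\theta_i$ for the resulting objects, and take all values of the coordinates in $\Omega=\overline\kappa$. Each $z_i$ is a polynomial in $z$, and $z_0=\psi_i(z_i)$ for a polynomial $\psi_i$. Let $d_i(\beta)$ be the order of $\theta_i(\beta)$ in $\Q/\Z$.

Since $z_1$ is finite at $w$, so is $z$. Thus $w=w_\alpha$ for some $\alpha\in\Omega$. Let $\alpha_i$ be the value of $z_i$ at $\alpha$. Then $A'=B_1(\alpha_1)$, so $B(\alpha)=A'_M$ by (\ref{eqover}), and $\omega$ dominates this ring. Hence $\nu$ dominates $R=B_0(\alpha_0)$, and $R_{F_i}=B_i(\alpha_i)$ for all $i$. As $R$ is not resolving and $A$ is not adapted, Lemma \ref{LemDisc} gives $j\ge1$ and $\beta_1\in\Omega$ with
\begin{equation}\label{eqstart}
\theta_1(\alpha_1)=0,\qquad\theta_1(\beta_1)\ne0,\qquad\theta_j(\alpha_j)\ne0.
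\end{equation}

\emph{Step 2: the polynomials $\psi_i$.} The group $\mathcal D$ stabilizes $B(\alpha)=R_M$. It therefore fixes the unique minimal prime of $x$ in this ring, and so it fixes $\mu$. Any extension of $\mu_0$ to $M$ whose ring contains $T$ dominates $T$, and so is conjugate to $\mu$ under $\mathcal D$. Hence
\begin{equation}\label{equnique}
\mu\text{ is the only extension of $\mu_0$ to $M$ whose valuation ring contains }T.
\end{equation}

Suppose that $z_0$ takes the value $\alpha_0$ at $z=\beta$. The places $\pi_\beta$ and $\pi_\alpha$ agree on $K$, so $\pi_\beta=\pi_\alpha\circ\sigma$ for a $K$-automorphism $\sigma$. They also agree on $T\subset S$, so $\sigma\in\mathcal I$. But $\mathcal I$ acts trivially on the residue field of $B(\alpha)$. The two places thus agree on $B$, and $\beta=\alpha$. It follows that $\alpha_i$ is the only root of $\psi_i-\alpha_0$, so that
\begin{equation}\label{eqpsi}
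\psi_i=\alpha_0+c_i(z_i-\alpha_i)^{n_i}\qquad(c_i\in\Omega^*,\ n_i\ge1).
\end{equation}

\emph{Step 3: denominators prime to $p$.} We claim that if $\gamma\in\Omega$ and $\beta$ is a root of $\psi_i-\gamma$ of multiplicity $m$, then
\begin{equation}\label{eqtame}
d_0(\gamma)\sim m\,d_i(\beta).
\end{equation}
Extend $w_\beta$ to a valuation $w'$ of $M$ composite with $\mu$. It dominates $S$ and $T$. Let $\Gamma_0\subset\Gamma_i\subset\Gamma$ be its value groups on $K$, $F_i$ and $M$.

A character $\Gamma\to\Omega^*$ which is trivial on $\Gamma_0+\Z w'(t)$ comes by (\ref{eqchar}) from an element $\sigma$ of the inertia group of $w'$. Then $\sigma\in\mathcal I$ and $\sigma(t)/t\equiv1\pmod{m_S}$. By the choice of $t$, $\sigma$ lies in the kernel of (\ref{eqchar}) for $\omega$. So its order is a power of $p$, and the character is trivial. This shows that $\Gamma/(\Gamma_0+\Z w'(t))$ is a $p$-group.

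Define $\lambda:\Gamma\to\Q$ by $\lambda(w'(x))=0$ and $\lambda(w'(a))=\ord_\beta(\overline a)$ for units $a$ of $V_{\mu_i}$. Since $t$ divides a power of $x$ in the adapted ring $S$, we have $\lambda(w'(t))=0$. Thus $\lambda(\Gamma_i)$ and $\lambda(\Gamma_0)$ generate the same $\Z[1/p]$-module. The roots of an irreducible polynomial have multiplicity a power of $p$. So, by the definition of $\theta_i$ and $\theta_0$, these modules are generated by $1/d_i(\beta)$ and by $m/d_0(\gamma)$. This proves (\ref{eqtame}).

\emph{Step 4: use of the hypothesis.} We claim that for each $\gamma\in\Omega$ there is $\Theta(\gamma)\in\Q$ such that
\begin{equation}\label{eqTheta}
\theta_i(\beta)\equiv\frac{m}{b_i}\,\Theta(\gamma)\pmod\Z
\end{equation}
whenever $i\ge1$ and $\beta$ is a root of $\psi_i-\gamma$ of multiplicity $m$.

The valuation $w_\gamma$ of $K$ dominates a resolving ring $R'$. Extend $w_\gamma$ to a valuation of $F_1$ composite with $\mu_1$. This valuation dominates $A$, and it dominates a regular ring $S'$ lying over $R'$. Both rings belong to the quadratic sequence of a local ring of $Y$. If $A$ dominated $S'$, then $\nu$ would dominate $R'$. So $S'$ properly dominates $A$. Consequently $R'=S'\cap K$ contains $S_0$, and $\mu_1$ does not dominate $S'$. The center $P$ of $\mu_0$ on $R'$ thus has height one.

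The integral closure of $R'$ in $F_1$ is regular and semilocal, hence factorial. Let $h\in R'$ be the norm of a generator of a prime over $P$. Then $P$ is the only minimal prime of $hR'$. Put
$$
e=\mu_0(h),\qquad u=x^e/h^{b_0},\qquad\Theta(\gamma)=\ord_\gamma(\overline u)/e.
$$

Given $i$ and $\beta$, take $w'$ as in Step 3. Let $S''$ and $T'$ be the local rings of $F_i$ and $M$ over $R'$ which $w'$ dominates. Since $S_0\subset R'$, we have $T\subset T'$. By (\ref{equnique}) and going down, the center of $\mu_i$ is the only prime of $S''$ over $P$. As $S''$ is regular, this prime has a generator $\xi$, and $h$ is a unit times a power of $\xi$. Since $\mu_i(u)=0$, we find that $u$ is a unit of $S''$ times $(x/\xi^{b_i})^e$. Taking orders at $\beta$ gives $m\ord_\gamma(\overline u)=e\ord_\beta(\overline{x/\xi^{b_i}})$, which is (\ref{eqTheta}).

\emph{Step 5: the contradiction.} Let $\gamma=\psi_1(\beta_1)$. By (\ref{eqstart}) and (\ref{eqpsi}), $\gamma\ne\alpha_0$, and all roots of $\psi_1-\gamma$ have the same multiplicity. By (\ref{eqTheta}), $\theta_1$ is nonzero at all of them. So there is only one root, and $n_1\sim1$.

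Now (\ref{eqtame}) at $\alpha_0$ gives
$$
n_jd_j(\alpha_j)\sim d_0(\alpha_0)\sim n_1d_1(\alpha_1)\sim1.
$$
Thus $n_j$ and $d_j(\alpha_j)>1$ are powers of $p$. In particular $p$ is prime. The polynomial $\psi_j-\gamma$ has a single root $\beta_j$, and $\theta_j(\beta_j)=0$ because $\beta_j\ne\alpha_j$. By (\ref{eqtame}) at $\gamma$, the number $d_1(\beta_1)>1$ is also a power of $p$.

Apply (\ref{eqTheta}) at $\alpha_0$. The number $(n_1/b_1)\Theta(\alpha_0)$ is an integer, while $(n_j/b_j)\Theta(\alpha_0)$ has denominator divisible by $p$. So $n_j/b_j$ has smaller $p$-adic value than $n_1/b_1$. Applying (\ref{eqTheta}) at $\gamma$ gives the same conclusion with $1$ and $j$ interchanged. This is a contradiction.
\end{proof}

\begin{Lemma}\label{LemDiscrete}
Let $\nu$ be a nondivisorial valuation of $K$ with value group $\Z$, and let $\omega$ extend it to a finite extension $F$.
\begin{enumerate}
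\item There are arbitrarily large normal algebraic local rings $R$ of $K$ with $R_F$ regular.
\item If the integral closure $V'$ of $V_\nu$ in $F$ is finite over $V_\nu$, then $R_F$ is regular for every large regular $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Proof of (1). This is a case of Abhyankar's local theorem, which we recover as follows. Take a large regular $S_0$ with a regular parameter $x$, and a ring $S_1$ of $F$ which is adapted to $x$, dominates $S_0$ and is dominated by $\omega$. By Lemma \ref{LemAdapted}, its quadratic sequence has a later adapted term. By (4) of Lemma \ref{LemDisc} and (\ref{eqover}), that term lies over a normal algebraic local ring containing $S_0$.

Proof of (2). Let $x$ be a uniformizer of $V_\nu$, let $e_1,\dots,e_d$ be a $V_\nu$-basis of $V'$, and let $\pi$ generate the Jacobson radical of $V'$. For large $R$ we have $x\in R$, and $A=\bigoplus Re_l$ is a ring containing $\pi$, in which $\pi$ divides $x$ and $x$ divides a power of $\pi$. If $R$ is regular then $m_R=(x,y)$ for some $y$. The ring $A/(\pi,y)$ is an $R/m_R$-algebra, and extending scalars to $V_\nu/(x)$ turns it into the reduced ring $V'/(\pi)$. So it is a product of fields. Thus every maximal ideal of $A$ is locally generated by $\pi$ and $y$. Hence $A$ is regular, and $R_F$ is one of its localizations.
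\end{proof}

\begin{proof}[Proof of (2) of Theorem \ref{ThmOne}]
Extend $\nu$ to a valuation $\omega$ of an algebraic closure of $M$. It suffices to find arbitrarily large $R$ with all $R_{F_i}$ regular. In the separable case, (2) of Lemma \ref{LemDiscrete} does this. So suppose that $X$ is of finite type over a perfect field of characteristic $p>0$. Then $[E^{1/p}:E]=p^2$ for every finite extension $E$ of $K$.

For finite extensions $E,F$ of $K$, write $E\preceq F$ if, for large $R$, the regularity of $R_E$ implies that of $R_F$. This relation is transitive, and $E^{1/p}\preceq E$ by the Frobenius isomorphism. Let $\hat E$ be the completion at $\omega$. Call $F\supset E$ defectless if $F\otimes_E\hat E$ is reduced. This is equivalent to finiteness of the integral closure of $V_\omega\cap E$ in $F$ (Section 8, Chapter VI \cite{Bo}), so it implies $E\preceq F$.

Let $K'$ be the decomposition field of $\omega$ in the separable closure of $K$ in $M$. For large $R$, the ring $R_{F_iK'}$ is a localization of an \'etale $R_{F_i}$-algebra, so $F_iK'\preceq F_i$. By (1) of Lemma \ref{LemDiscrete}, it is now enough to prove the following claim for $E=K'$: \emph{if $K'\subset E\subset M$, there is a field $E'$ with $E'\preceq F$ for all $F$ between $E$ and $M$.}

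The field $E^{1/p}\cap\hat E$ has degree $1$ or $p$ over $E$, since it contains no $p$th root of a uniformizer. Let $E_1$ be this field if the degree is $p$, and let $E_1=E^{1/p}$ otherwise. The extension $E^{1/p}/E_1$ has degree equal to its ramification index, so it is defectless. Hence $E_1\preceq E^{1/p}\preceq E$.

We show that every $F$ between $E$ and $M$ which is not defectless over $E$ contains $E_1$. Let $F_s$ be the separable closure of $E$ in $F$. As $E\supset K'$, we have $F_s\otimes_E\hat E=\hat F_s$. If $F/F_s$ is not simple, then $[F:F_sF^p]\ge p^2=[F:F^p]$. So $F_s\subset F^p$, and $E_1\subset E^{1/p}\subset F$. Otherwise $F$ is generated over $F_s$ by a $p$-power root of an element $a\in F_s$ which is a $p$th power in $\hat F_s$ but not in $F_s$. Let $(f_l)$ be a basis of $F_s$ over $E$. By separability $(f_l^p)$ is a basis too, and we write $a=\sum a_lf_l^p$ with $a_l\in E$. All the $a_l$ are $p$th powers in $\hat E$, but not all are $p$th powers in $E$. So $[E_1:E]=p$ and $a^{1/p}\in F_sE_1$. Comparing degrees gives $F_sE_1=F_s(a^{1/p})\subset F$.

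The claim follows by induction on $[M:E]$. If all $F$ are defectless over $E$, take $E'=E$. Otherwise $E_1\subset M$, and we take the field $E'$ which the induction provides for $E_1$. It serves for the fields containing $E_1$. For the others we have $E'\preceq E_1\preceq E\preceq F$.
\end{proof}

\section{Generically finite morphisms of surfaces}

We keep the assumptions on $X$, $Y$ and $\Phi$ from Section \ref{SecOne}. Nothing is lost by taking $Y$ nonsingular, since in (\ref{eqI}) the map $Y_1\to Y$ always factors through the minimal resolution.

\begin{Theorem}\label{ThmB}
Let $\Phi:Y\to X$ be a proper, dominant, generically finite morphism of excellent surfaces, with $Y$ nonsingular. Assume that $\Phi$ is separable, or that $X$ is of finite type over a perfect field. Then $\Phi$ has a weak simultaneous resolution if and only if every valuation of $K$ of rational rank two dominates a resolving ring. In that case there is a smallest weak simultaneous resolution, which all the others dominate.
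\end{Theorem}

\begin{proof}
The condition is necessary, since every valuation has a center on $X_1$. Assume that it holds. If $\nu$ is trivial or divisorial, then $V_\nu$ is itself resolving. By Theorem \ref{ThmOne}, every valuation of $K$ therefore dominates a resolving ring.

Call a resolving ring minimal if it dominates no other. Fix $\nu$ and an extension $\omega$ to $M$. If $R$ is resolving and dominated by $\nu$, then $R_{F_1}$ is either $V_\omega\cap F_1$ or a term of the quadratic sequence of $Y$ along $\omega$, and $R=R_{F_1}\cap K$. So these rings $R$ are well ordered by domination. Thus every valuation dominates exactly one minimal ring.

Let $R$ be minimal. Write $R=\OO_{U,q}$, with $U$ a normal affine $X$-scheme of finite type with function field $K$. The normalization $U^*$ of $U$ in $L$ is finite over $U$. The points where it is regular and where the map to $Y$ is defined form an open set. After shrinking $U$, all its local rings are thus resolving. We show that after further shrinking they are all minimal.

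Let $\Sigma$ be the set of points $\eta\in U$ of codimension one such that $\OO_{U,\eta}$ dominates a two dimensional resolving ring. This set is finite, since $U\to X$ is not a local isomorphism at such a point. Suppose that $\OO_{U,q'}$ properly dominates a resolving ring $R'$. Then $R'$ is not a valuation ring, so it has dimension two. A local ring of $U^*$ over $q'$ properly dominates a regular ring $S'$ lying over $R'$, and so $m_{S'}$ becomes principal in it. A minimal prime of this principal ideal lies over a point of $\Sigma$ which specializes to $q'$.

It remains to see that no $\eta\in\Sigma$ specializes to $q$. Suppose that one does, and let $\OO_{U,\eta}$ dominate the two dimensional resolving ring $R'$. Choose a valuation $\nu$ dominating $R$ with $V_\nu\subset\OO_{U,\eta}$. The center of $R'$ on $X$ is a closed point, so it is also the center of $\nu$, and $R'/m_{R'}$ is algebraic over its residue field. It follows that $\nu$ dominates $R'$. By minimality, $R'$ dominates $R$. Then the localization $\OO_{U,\eta}$ of $R$ dominates $R$, which forces $\OO_{U,\eta}=R=R'$. This is impossible, as the dimensions differ. So we can remove the closure of $\Sigma$ from $U$.

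By quasi-compactness of the Zariski--Riemann space of $X$, there are finitely many such $U$ for which every valuation has a center on at least one. Glue them along the open sets of points which have the same local ring. We obtain a normal integral $X$-scheme $X_1$ of finite type, whose local rings are the minimal rings, each occurring once. Every valuation of $K$ has exactly one center on $X_1$. So $X_1$ is separated, and it is proper over $X$ (Corollary II 7.3.10 \cite{EGA}). Its normalization $Y_1$ in $L$ gives a diagram (\ref{eqI}). In any other such diagram the local rings are resolving, so they dominate minimal ones.
\end{proof}

\begin{Remark}\label{Rem}
Condition $(*)$ was used only for discrete valuations of rank one. Without it, the theorem holds if these valuations are tested together with those of rational rank two.
\end{Remark}

The map $Y_1\to Y$ is a sequence of blowups of points. If $X$ and $Y$ are projective over a field, then so is $Y_1$, and so is $X_1$, by taking the norm of an ample line bundle. Thus Theorem \ref{ThmB} also decides the conjecture for surfaces in the projective form stated in \cite{Ab5}.

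\section{A criterion in terms of value groups}

If $\nu$ has rational rank two, the value groups of its extensions are lattices in $\Gamma_\nu\otimes\Q\cong\Q^2$. The distance defined in the introduction is symmetric, by the theory of elementary divisors. Modulo squares it is the ratio of the covolumes.

\begin{Theorem}\label{ThmC}
Let $X$ be an excellent surface, and let $L$ be a finite extension of $K$, or a finite product of such extensions. Assume $(*)$. The following are equivalent.
\begin{enumerate}
\item Every proper $\Phi:Y\to X$, with $Y$ a nonsingular model of $L$, has a weak simultaneous resolution.
\item For every valuation $\nu$ of $K$ of rational rank two, the value groups of any two extensions of $\nu$ to $L$ have distance at most 3.
\end{enumerate}
\end{Theorem}

The lattice computations below extend those of Abhyankar \cite{Ab3} for cyclic covers of prime degree. The same threshold 4 appears for Farey tessellations in Proposition 3.11 \cite{Bl}.

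\begin{proof}
Let $\omega$ be a valuation of $M$ of rational rank two, and let $\Gamma_i$ be its value group on $F_i$. The groups in (2), for $\nu=\omega|K$, are $\Gamma_1,\dots,\Gamma_r$.

Call a regular algebraic local ring $S$ dominated by $\omega$, with chosen regular parameters $s,t$, \emph{monomial} if $\omega(s),\omega(t)$ are rationally independent. These values are then a basis of the value group of its quotient field, since each element of $S$ is a finite sum of distinct monomials with unit coefficients. We call the cone they span the cone of $S$. A quadratic transform along $\omega$ performs one step of the Euclidean algorithm on this basis. By Section \ref{SecN}, all late terms of a quadratic sequence are monomial, and their cones exhaust the positive values. Given a basis of positive values whose cone contains that of $S$, adjoin to $S$ the Laurent monomials in $s,t$ with these values and localize at the center of $\omega$. The result is a monomial ring with these monomials as parameters.

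Call a cone regular for a lattice if it is spanned by a basis of the lattice. Let $\chi:\Gamma_1\to\Z/N$ be surjective, and let $(a,b)$ be the image under $\chi$ of a basis of $\Gamma_1$. The cone of this basis is regular for $\ker\chi$ if and only if
\begin{equation}\label{eqsplit}
\Z/N=\langle a\rangle\oplus\langle b\rangle.
\end{equation}
A Euclidean step replaces $(a,b)$ by $(a,b-a)$ or by $(a-b,b)$.

Fix a monomial ring $R$ of $K$ with parameters $u,v$. Fix monomial rings $S_i$ of $F_i$ which dominate $R$, and in which $u,v$ are units times monomials.

(2) implies (1). Given $Y$, we may assume that the $S_i$ dominate local rings of $Y$. The product of the three distances between three lattices is a square, and no product of three numbers from $\{2,3\}$ is a square. So there is a surjection $\chi:\Gamma_1\to\Z/N$, with $N\le3$, such that every $\Gamma_i$ is a rational multiple of $\Gamma_1$ or of $\ker\chi$. For $N\le3$, any pair $(a,b)$ acquires a zero entry within two Euclidean steps. Hence there is a cone of positive values which contains the cones of all the $S_i$ and is regular for all the $\Gamma_i$.

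Let $S_i'\supset S_i$ be the monomial rings with this cone. Choose Laurent monomials $u',v'$ in $u,v$ whose values span it. In each $S_i'$ they are units times positive powers of the two parameters. Let $R'$ be the local ring of the normalization of $R[u',v']$ at the center of $\omega$. By Zariski's Main Theorem $R'_{F_i}=S_i'$ for all $i$, so $R'$ is resolving. Theorem \ref{ThmB} now gives (1).

(1) implies (2). Suppose that $\Gamma_2$ is a rational multiple of $\ker\chi$, with $N\ge4$. Let $S$ be a monomial ring of $M$ which dominates $S_1$ and $S_2$, and in which their parameters are units times monomials. Let $A_0$ be a term of the quadratic sequence of $S_1$ along $\omega$ such that $(A_0)_M$ dominates $S$.

We continue from $A_0$ by monomial quadratic transforms $A_0\subset A_1\subset\cdots$ of our own choice. The two Euclidean steps generate the finite group $\mathrm{SL}_2(\Z/N)$ as a monoid. So we can reach the pair $(1,-2)$, say at $A_n$. From there we follow
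$$
(1,-2)\to(1,-3)\to\cdots\to(1,-(N-2))=(1,2)\to(-1,2),
$$
then the negatives of these pairs, and so on forever. The first entry is always a unit and the second is never zero. So (\ref{eqsplit}) fails from $A_n$ on.

Let $\omega'$ be a valuation of $M$ dominating $(A_0)_M$ and all the $A_l$. The Euclidean algorithm on the $\omega'$-values of the parameters of $A_0$ does not terminate, so these values are rationally independent. Hence $R,S_1,S_2,S$ are monomial for $\omega'$. Matching the values of the parameters of $S$ identifies the lattices $\Gamma_1,\Gamma_2$ for $\omega'$ with those for $\omega$. So we may replace $\omega$ by $\omega'$.

By blowing up points, choose $Y$ so that the centers of $\omega|F_1$ and $\omega|F_2$ dominate $A_n$ and $S_2$. Suppose that $\omega$ dominates a resolving ring $R'$. Then $R'_{F_1}=A_l$ for some $l\ge n$, and $R'_{F_2}$ is a term of the quadratic sequence of $S_2$. For $i=1,2$, a Laurent monomial in $u,v$ lies in $R'=R'_{F_i}\cap K$ exactly when its value lies in the cone of $R'_{F_i}$. So the two cones coincide, and the cone of $A_l$ is regular for $\Gamma_2$. This contradicts the failure of (\ref{eqsplit}). Thus $Y\to X$ has no weak simultaneous resolution.
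\end{proof}

\begin{Corollary}\label{Cor}
Let $L/K$ be a finite field extension satisfying $(*)$.
\begin{enumerate}
\item If $[L:K]\le3$, every $\Phi$ as in Theorem \ref{ThmC} has a weak simultaneous resolution.
\item Every such $\Phi$ has a diagram (\ref{eqI}) with $X_1$ nonsingular if and only if, for each $\nu$ of rational rank two, $\Gamma_\nu$ and the value groups of the extensions of $\nu$ have pairwise distances at most 3.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (1), the ramification indices of the extensions of $\nu$ have sum at most 3, so all distances are at most 2. For (2), apply the theorem to $L\times K$. In a model $Y\sqcup X'$ we may assume that $Y$ dominates $X'$, and then $X_1$ dominates $X'$ automatically.
\end{proof}

The bound in (1) is sharp over every field.

\begin{Example}\label{Ex}
Let $k$ be any field and let $d\ge4$. Let $X=\PP^2_k$, with affine coordinates $u,v$, and define $L=k(t,v)$ by
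$$
u=\frac{t^2(t-1)^2(1-vt)^{d-4}}{t+v}.
$$
Then $L/K$ is separable of degree $d$, and no model $Y\to X$ of this extension has a weak simultaneous resolution.
\end{Example}

\begin{proof}
As a function of $t$, the element $u$ has degree $d$ and a simple pole, which gives the first statement. Let $\mu$ be the $u$-adic valuation of $K$, and let $\nu$ be its composite with the $v$-adic valuation of $k(v)$. The extensions of $\mu$ are $\mu_1$ and $\mu_2$, given by $t=0$ and $t=1$, and for $d>4$ a third given by $vt=1$. The first two have ramification index 2 and residue field $k(v)$. The corresponding extensions $\nu_1,\nu_2$ of $\nu$ have value groups
$$
\Gamma_1=\Gamma_\nu+\Z\,\tfrac12\nu(uv),\qquad\Gamma_2=\Gamma_\nu+\Z\,\tfrac12\nu(u).
$$

Suppose that $\nu$ dominates a resolving ring $R$, and let $S_i$ be the ring over $R$ which $\nu_i$ dominates. The equation of $t$ defines a finite subscheme of $\PP^1_R$, so $t\in S_i$, with residue $0$ in $S_1$ and residue $1$ in $S_2$. It follows that $\mu_i$ is the only extension of $\mu$ whose ring contains $S_i$. Its center does not contain $v$, so it has height one. Let $\xi_i$ generate it.

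Choose two embeddings of $L$ in $M$ under which one valuation $\omega$ induces $\nu_1$ and $\nu_2$. In $R_M$, the images of $\xi_1$ and $\xi_2$ both vanish exactly along the extensions of $\mu$, to half the order of $u$. Their quotient is therefore a unit, and $\nu_1(\xi_1)\in\Gamma_1\cap\Gamma_2=\Gamma_\nu$. This is impossible, since $\mu_1(\xi_1)=\frac12\mu(u)$.
\end{proof}

The product of this example with $\PP^{n-2}$ is a counterexample of degree $d$ in any dimension $n\ge2$, as one sees by passing to the generic point of $\PP^{n-2}$.

\begin{thebibliography}{KPT}

\bibitem[Ab1]{Ab1} S. Abhyankar, Local uniformization on algebraic surfaces over ground fields of characteristic $p\ne0$, Ann. of Math. 63 (1956), 491--526.

\bibitem[Ab2]{Ab2} S. Abhyankar, On the valuations centered in a local domain, Amer. J. Math. 78 (1956), 321--348.

\bibitem[Ab3]{Ab3} S. Abhyankar, Simultaneous resolution for algebraic surfaces, Amer. J. Math. 78 (1956), 761--790.

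\bibitem[Ab4]{Ab4} S. Abhyankar, Ramification theoretic methods in algebraic geometry, Princeton University Press, 1959.

\bibitem[Ab5]{Ab5} S. Abhyankar, Resolution of singularities and modular Galois theory, Bull. Amer. Math. Soc. 38 (2001), 131--169.

\bibitem[AG]{AG} S. Abhyankar and N. Gu, Simultaneous surface resolution in cyclic Galois extensions, Proc. Amer. Math. Soc. 136 (2008), 449--452.

\bibitem[AK]{AK} S. Abhyankar and M. Kumar, Simultaneous surface resolution in quadratic and biquadratic Galois extensions, Contemp. Math. 390 (2005), 1--8.

\bibitem[Bl]{Bl} J. Blackman, Infinite loops and the $p$-adic Littlewood conjecture, Part I, arXiv:2101.05112.

\bibitem[Bo]{Bo} N. Bourbaki, Commutative algebra, Chapters 1--7, Springer, 1989.

\bibitem[C1]{C1} S. D. Cutkosky, Simultaneous resolution of singularities, Proc. Amer. Math. Soc. 128 (2000), 1905--1910.

\bibitem[C2]{C2} S. D. Cutkosky, Generically finite morphisms, arXiv:math/0109003.

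\bibitem[C3]{C3} S. D. Cutkosky, Counterexamples to local monomialization in positive characteristic, Math. Ann. 362 (2015), 321--334.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, \'El\'ements de g\'eom\'etrie alg\'ebrique II, Publ. Math. IH\'ES 8 (1961).

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, The valuative tree, Lecture Notes in Math. 1853, Springer, 2004.

\bibitem[H]{H} H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, Ann. of Math. 79 (1964), 109--326.

\bibitem[KPT]{KPT} M. Kontsevich, V. Pestun and Y. Tschinkel, Equivariant birational geometry and modular symbols, arXiv:1902.09894.

\bibitem[KT]{KT} A. Kresch and Y. Tschinkel, Models of triple covers, Math. Notes 105 (2019).

\bibitem[L1]{L1} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, Publ. Math. IH\'ES 36 (1969), 195--279.

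\bibitem[L2]{L2} J. Lipman, Desingularization of two-dimensional schemes, Ann. of Math. 107 (1978), 151--207.

\bibitem[Liu]{Liu} Q. Liu, Desingularization of double covers of regular surfaces, arXiv:2504.16808.

\bibitem[M]{M} S. MacLane, A construction for absolute values in polynomial rings, Trans. Amer. Math. Soc. 40 (1936), 363--395.

\bibitem[MT]{MT} M. Merle and B. Teissier, Conditions d'adjonction, d'apr\`es Du Val, in S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980, 229--245.

\bibitem[Z]{Z} O. Zariski, A simplified proof for the resolution of singularities of an algebraic surface, Ann. of Math. 43 (1942), 583--593.

\bibitem[ZS]{ZS} O. Zariski and P. Samuel, Commutative algebra, Volume II, Van Nostrand, 1960.

\end{thebibliography}

\end{document}
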